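\documentclass[11pt]{article}
\usepackage[T5,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nguyen}{{\fontencoding{T5}\selectfont Nguyễn}}
\newcommand{\ty}[1]{\mathtt{#1}}
\newcommand{\fld}[1]{\mathsf{#1}}
\newcommand{\List}{\ty{List}}
\newcommand{\Mach}{\ty{Mach}}
\newcommand{\View}{\ty{View}}
\newcommand{\Opt}{\ty{Opt}}
\newcommand{\Cmd}{\ty{Cmd}}
\newcommand{\Buf}{\ty{Buf}}
\newcommand{\Bool}{\ty{Bool}}
\newcommand{\Num}{\ty{Num}}
\newcommand{\pack}{\ty{pack}}
\newcommand{\none}{\ty{none}}
\newcommand{\some}{\ty{some}}
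\newcommand{\get}{\ty{get}}
\newcommand{\out}{\ty{out}}
\newcommand{\Let}{\ty{let}\;}
\newcommand{\In}{\;\ty{in}\;}
\newcommand{\cout}{c_{\mathrm{out}}}
\newcommand{\ccont}{c_{\mathrm{cont}}}
\newcommand{\cjob}{c_{\mathrm{job}}}
\newcommand{\red}{\longrightarrow}
\newcommand{\reds}{\longrightarrow^*}

\title{Constant-Time Pattern Matching in System F\\ Without Type Fixpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Without type fixpoints, affine polymorphism can only describe finite data. In
  System~F, where duplication is allowed, Church encodings provide infinite data
  types, but their destructors take linear time. Whether some other encoding has
  a constant-time predecessor is an old question. We answer it positively in both
  standard cost models. For weak call-by-value evaluation, we construct a type of
  lists whose constructors and pattern matching take constant time in the worst
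  case. It follows that System~F simulates its extension with primitive lists,
  and in particular Gödel's System~T, with linear overhead. For full
  $\beta$-reduction, we construct normal numerals of linear size on which every
  reduction sequence of the predecessor has bounded length.
\end{abstract}

\section{Introduction}

\paragraph{Type fixpoints and pattern matching}

When recursive types are available, a binary string can be represented by its own
case analysis. This is the Scott encoding, whose type is
\[ \mu S.\,\forall Z.\,(S \to Z) \to (S \to Z) \to Z \to Z. \]
Adding or removing a letter then takes a constant number of steps. Such types are
used to characterize polynomial time in the elementary affine
$\lambda$-calculus~\cite{BDR}. \Nguyen~\cite{Nguyen} showed that polymorphism
cannot stand in for them there: once type fixpoints are removed, the type that
captured polynomial time captures the regular languages. The underlying reason is
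the following.

\begin{theorem}[\cite{Nguyen,Coherence}]
  \label{thm:finite}
  The second-order affine $\lambda$-calculus has a denotational semantics in
  which every type has finitely many elements and the two booleans are distinct.
\end{theorem}

So in the absence of duplication, Scott strings have no substitute at all.

\paragraph{The same question for System F}

With unrestricted duplication, the question becomes one of speed, and it is much
older. Church encodings give all algebraic data types in System~F. But the
predecessor of a Church numeral rebuilds the whole number, which Girard singles
out as a defect of the system~\cite[\S11.5]{GLT}. The work that followed
suggested that this cannot be repaired.
\begin{itemize}
\item Parigot~\cite{Parigot} proved that every predecessor on Church numerals
  needs linear time.
\item Spławski and Urzyczyn~\cite{SU} proved that positive recursive types, with
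  the rule that unfolding cancels folding, are not definable in System~F by
  $\beta$-reduction (see also~\cite{TLCA}).
\item The known typed encodings with a constant-time predecessor all leave
  System~F. Those of Scott, Parigot, and Stump and Fu~\cite{StumpFu} use
  recursive types. Those of~\cite{FBS,JS} use a dependent type theory with
  intersections and a primitive equality.
\end{itemize}
To our knowledge, no published encoding in System~F has a constant-time
predecessor.

\paragraph{Our contributions}

The words ``constant time'' have two standard meanings here, and we treat both.

In the first, one runs closed programs as an implementation of a functional
language would: by call-by-value, never reducing under a $\lambda$.

\begin{theorem}
  \label{thm:lists}
  In System~F there are a type $\List(X)$, closed terms
  \begin{gather*}
    \ty{nil} : \forall X.\,\List(X) \qquad
    \ty{cons} : \forall X.\, X \to \List(X) \to \List(X)\\
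    \ty{uncons} : \forall X.\, \List(X) \to 1 + X \times \List(X)
  \end{gather*}
  and a constant $C$ with the following property. For every closed type $A$ there
  is a relation ``$s$ represents $w$'' between closed values $s : \List(A)$ and
  finite sequences $w$ of closed values of type $A$ such that, \emph{in at most
    $C$ steps of weak call-by-value evaluation},
  \begin{itemize}
  \item $\ty{nil}[A]$ evaluates to a representation of the empty sequence
    $\varepsilon$;
  \item if $s$ represents $w$, then $\ty{cons}[A]\,x\,s$ evaluates to a
    representation of $xw$;
  \item if $s$ represents $\varepsilon$, then $\ty{uncons}[A]\,s$ evaluates to
    $\none$;
  \item if $s$ represents $xw$, then $\ty{uncons}[A]\,s$ evaluates to
    $\some(x,s')$, where $s'$ represents $w$.
  \end{itemize}
\end{theorem}

Taking $A = 1$ gives natural numbers, and taking $A = \Bool$ gives binary strings.
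The bound holds in the worst case, for every representation, however often it has
already been used. This matters because functional programs reuse old values,
which would defeat an amortized bound. Our lists also support primitive recursion,
and we obtain:

\begin{corollary}
  \label{cor:overhead}
  System~F extended with primitive polymorphic lists and their recursor, which
  contains Gödel's System~T, has a compositional translation into pure System~F.
  It multiplies the number of call-by-value steps by at most a constant.
\end{corollary}

In Theorem~\ref{thm:lists} a sequence has many representations. The second meaning
of ``constant time'', which is Parigot's, asks for more on this point: each number
must be a unique normal form. In exchange, reduction is allowed everywhere.

\begin{theorem}
  \label{thm:numerals}
  In System~F there are a closed type $\Num$, closed $\beta$-normal terms
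  $\overline{n} : \Num$ of size $O(n)$, and closed terms $\ty{succ}$, $\ty{pred}$,
  $\ty{iszero}$ such that \emph{every} $\beta$-reduction sequence starting from
  \[ \ty{succ}\,\overline{n}, \qquad \ty{pred}\,\overline{n+1}, \qquad
    \ty{iszero}\,\overline{n} \]
  has length bounded by a constant independent of $n$. The normal forms are
  respectively $\overline{n+1}$, $\overline{n}$ and the boolean expressing $n=0$.
  Moreover, some closed term maps each $\overline{n}$ to the Church numeral
  for~$n$.
\end{theorem}

Neither theorem conflicts with the negative results above. Parigot's bound is
specific to Church numerals. The theorem of~\cite{SU} concerns an equation that
must hold for a \emph{variable} of the recursive type, whereas we compute on
closed data.

The proof of Theorem~\ref{thm:lists} starts from two known ideas about data
structures.
\begin{itemize}
\item \emph{Recursive slow-down}~\cite{KT,Okasaki} stores a stack as a chain of
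  buffers, each holding pairs of items of the previous one and working at half
  its speed.
\item \emph{Global rebuilding}~\cite{Overmars,HM} replaces a structure by a fresh
  copy made in the background.
\end{itemize}
The difficulty is to reach a deep buffer in constant time. Kaplan and
Tarjan~\cite{KT} keep linked lists of buffers for this purpose, but a linked list
is precisely what we are trying to build. Our solution is that a buffer never
calls the next one. It wraps that call in a thunk, which is handed outwards,
\emph{unchanged}, until the client runs it. An existential type hides the result
type of the thunk, so that all the buffers can share one non-recursive interface.

\paragraph{Plan of the paper}

Section~\ref{sec:defs} fixes the calculus and the cost models.
Section~\ref{sec:lists} proves Theorem~\ref{thm:lists} and
Corollary~\ref{cor:overhead}. Section~\ref{sec:numerals}, which is independent of
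it, proves Theorem~\ref{thm:numerals}. Section~\ref{sec:conclusion} discusses what
remains open.

\section{System F and its cost models}
\label{sec:defs}

We work in Church-style System~F~\cite{GLT}, leaving the types of
$\lambda$-bound variables implicit:
\begin{gather*}
  A,B ::= X \mid A \to B \mid \forall X.\,A \qquad\qquad
  t,u ::= x \mid \lambda x.\,t \mid t\,u \mid \Lambda X.\,t \mid t[A] \\
  (\lambda x.\,t)\,u \red t\{x := u\} \qquad\qquad
  (\Lambda X.\,t)[A] \red t\{X := A\}
\end{gather*}
Each rule counts as one step, and there is no $\eta$-rule. \emph{Full
  $\beta$-reduction} applies these rules in any context. It is confluent and
strongly normalizing.

\emph{Weak call-by-value evaluation} is defined on closed terms. The \emph{values}
$v$ are the abstractions of either kind. The first rule is applied only when $u$
is a value, and both rules are applied only in the contexts
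$\mathcal{E} ::= \square \mid \mathcal{E}\,t \mid v\,\mathcal{E} \mid
\mathcal{E}[A]$. We write $t \Downarrow_n v$ when $t$ evaluates to $v$ in at most
$n$ steps.

The unit, product, sum and existential types are the usual abbreviations:
\begin{align*}
  1 &= \forall Z.\,Z \to Z
  & () &= \Lambda Z.\,\lambda z.\,z \\
  A \times B &= \forall Z.\,(A \to B \to Z) \to Z
  & (v,v') &= \Lambda Z.\,\lambda k.\,k\,v\,v' \\
  A + B &= \forall Z.\,(A \to Z) \to (B \to Z) \to Z
  & \ty{inl}\,v &= \Lambda Z.\,\lambda k\,k'.\,k\,v \\
  \exists X.\,A &= \forall Z.\,(\forall X.\,A \to Z) \to Z
  & \pack(B,v) &= \Lambda Z.\,\lambda k.\,k[B]\,v
\end{align*}
The constructor $\ty{inr}$ is symmetric to $\ty{inl}$. Constructors are only ever
applied to values or variables, so a closed constructor form is a value. We write
$\Let x = t \In u$ for $(\lambda x.\,u)\,t$, and $\Let (x,y) = t \In u$ for
$t[E]\,(\lambda x\,y.\,u)$, where $E$ is the type of $u$. Sums and existentials
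are matched in the same way. Longer tuples, longer sums and nested patterns are
iterated binary ones, and $\pack(B,v,v')$ stands for $\pack(B,(v,v'))$. Finally,
$\Opt(A) = 1 + A$ has the constructors $\none$ and $\some$, and
$\Bool = \forall Z.\,Z \to Z \to Z$.

All our call-by-value cost estimates rest on one observation.

\begin{lemma}
  \label{lem:text}
  Fix a piece of program text made of variables, abstractions, constructors,
  $\ty{let}$s, matchings and function calls. Substitute closed values and types
  for its free variables, and suppose that every value it matches on is a
  constructor form. Then its evaluation takes at most a constant number of steps,
  depending only on the text, plus the steps spent in the calls that it executes.
\end{lemma}
\begin{proof}
  Each $\ty{let}$, matching or call in the text is executed at most once, and the
  bodies of the abstractions that it merely builds are not executed. A $\ty{let}$
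  costs one step and a binary matching costs four.
\end{proof}

The list operations below only execute code from a fixed finite text. On an
environment machine that erases types, each of their steps therefore takes
constant actual time.

\section{Lists in call-by-value (proof of Theorem~\ref{thm:lists})}
\label{sec:lists}

We first build stacks with an arbitrarily large but fixed capacity, whose cost per
operation does not depend on that capacity. We then remove the capacity bound.
Sequences are written with the top of the stack on the left.

\subsection{Machines}

The type $\Cmd(A) = A + 1 + 1$ of \emph{commands} has the constructors
$\ty{push}\,x$, $\ty{pop}$ and $\ty{skip}$. A command $c$ turns a sequence $w$ into
a sequence $c(w)$ in the obvious way, with $\ty{pop}(\varepsilon) = \varepsilon$.
Its \emph{answer} on $w$ is $\some\,x$ if $c = \ty{pop}$ and $w$ starts with $x$,
and $\none$ in all other cases. We define
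\begin{align*}
  \View(A,S) &= \exists R.\;(1 \to R) \times (R \to \Cmd(A) \to \Opt(A) \times S)\\
  \Mach(A) &= \exists S.\; S \times (S \to \View(A,S)).
\end{align*}
A view $\pack(R,t,k)$ consists of a \emph{job} $t$ and a \emph{continuation} $k$.
The client is expected to run the job, whose result it cannot inspect, and to pass
that result to the continuation together with a command. It gets back an answer
and the next state. This shape is familiar from trampolines~\cite{GFW} and from
the ``freer monads'' of~\cite{KI}. The type $\Mach(A)$ is the standard encoding of
a coinductive type~\cite{Wraith}. Its destructor
$\out[A] : \Mach(A) \to \View(A,\Mach(A))$ and the client's procedure are
\begin{align*}
  \out &= \Lambda A.\,\lambda m.\; \Let \pack(S,s,f) = m \In
         \Let \pack(R,t,k) = f\,s \In \\
       &\qquad \pack\bigl(R,\; t,\; \lambda r\,c.\;
         \Let (a,s') = k\,r\,c \In (a,\pack(S,s',f))\bigr) \\
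  \ty{tick} &= \Lambda A.\,\lambda m\,c.\;
         \Let \pack(R,t,k) = \out[A]\,m \In k\,(t\,())\,c.
\end{align*}

The next definition expresses correctness and speed together. It refers to three
constants $\cout$, $\ccont$ and $\cjob$, which are fixed in \S\ref{sec:level}.

\begin{definition}
  \label{def:store}
  Let $A$ be a closed type and $N \in \mathbb{N}$. \emph{Storing with capacity
    $N$} is the largest relation between closed values of type $\Mach(A)$ or
  $\View(A,\Mach(A))$ and sequences $w$ with $|w| \le N$ such that:
  \begin{enumerate}
  \item if a machine $m$ stores $w$, then $\out[A]\,m \Downarrow_{\cout} v$ for a
    view $v$ that stores $w$;
  \item if a view stores $w$, then it has the form $\pack(R,t,k)$ with
    $t\,() \Downarrow_{\cjob} r$ for some $r$, and for every command $c$ with
    $|c(w)| \le N$ we have $k\,r\,c \Downarrow_{\ccont} (a,m')$, where $a$ is the
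    answer of $c$ on $w$ and $m'$ stores $c(w)$.
  \end{enumerate}
\end{definition}

By Lemma~\ref{lem:text}, we immediately get:

\begin{lemma}
  \label{lem:tick}
  If $m$ stores $w$ with capacity $N$ and $|c(w)| \le N$, then
  $\ty{tick}[A]\,m\,c$ evaluates to the answer of $c$ on $w$, paired with a
  machine that stores $c(w)$ with capacity $N$. The number of steps is bounded
  independently of $A$, $N$, $m$ and $c$.
\end{lemma}

\subsection{Adding a level}
\label{sec:level}

Let $\ty{Gen} = \forall A.\,\Mach(A)$ be the type of \emph{generators} of empty
machines. The generator of capacity zero is
\[ e_0 = \Lambda A.\;\pack\bigl(1,\; (),\; \lambda s.\,
  \pack(1,\; \lambda\_.\,(),\; \lambda r\,c.\,(\none,()))\bigr). \]
We now describe how to put a buffer of items of type $A$ in front of an
\emph{inner} machine for $B = A \times A$.

The type $\Buf(A) = 1 + A + A^2 + \dots + A^5$ contains the sequences of length at
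most~5. The following three functions are finite case distinctions. In the first
two, the result is arbitrary if it would not fit in a buffer, which will never
happen.
\begin{itemize}
\item $\ty{exec}\,c\,b$ returns the answer of $c$ on $b$, paired with $c(b)$.
\item $\ty{refill}\,a\,b$ returns $bxy$ if $a = \some(x,y)$, and $b$ if
  $a = \none$.
\item $\ty{balance}\,b$ returns a command for the inner machine and a buffer:
  \[ \ty{balance}\,b =
    \begin{cases}
      (\ty{pop},\,b) & \text{if } |b| \le 1,\\
      (\ty{skip},\,b) & \text{if } 2 \le |b| \le 3,\\
      (\ty{push}\,(x,y),\,b') & \text{if } |b| \ge 4 \text{ and } b = b'xy.
    \end{cases} \]
\end{itemize}
Let $V = \View(B,\Mach(B))$. The states of the new level have the type
\[ L(A) = \Buf(A) \times (1 \to \Opt(B) \times V) \;+\; \Buf(A) \times V, \]
whose two constructors we call $\ty{run}$ and $\ty{fwd}$. This definition is not
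recursive. The level alternates between the two kinds of state:
\begin{itemize}
\item in a $\ty{run}$ state, its job is to advance the inner machine by one step;
\item in a $\ty{fwd}$ state, it forwards the inner machine's own job.
\end{itemize}
Formally, $\ty{next}_A : L(A) \to \View(A,L(A))$ is defined by cases:
\begin{align*}
  \ty{run}(b,j) \;\mapsto\;{}
  & \pack\bigl(\Opt(B) \times V,\; j,\; \lambda r\,c.\;
    \Let (a',v) = r \In \\
  & \qquad \Let (a,b_1) = \ty{exec}\,c\,(\ty{refill}\,a'\,b) \In
    (a,\ty{fwd}(b_1,v))\bigr) \\
  \ty{fwd}(b,\pack(R,t,k)) \;\mapsto\;{}
  & \pack\bigl(R,\; t,\; \lambda r\,c.\;
    \Let (a,b_1) = \ty{exec}\,c\,b \In \\
  & \qquad \Let (c',b_2) = \ty{balance}\,b_1 \In
    (a,\ty{run}(b_2,\,j_{k,r,c'}))\bigr)
\end{align*}
Here $j_{k,r,c'}$ is the first of the two following jobs. The second one is used
for initialization.
\begin{align*}
  j_{k,r,c'} &= \lambda\_.\;\Let (a',m) = k\,r\,c' \In
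               \Let v = \out[B]\,m \In (a',v) \\
  j_e &= \lambda\_.\;\Let m = e[B] \In \Let v = \out[B]\,m \In (\none,v)
\end{align*}
We finally put
\[ \ty{grow} = \lambda e.\,\Lambda A.\;
  \pack\bigl(L(A),\; \ty{run}(\varepsilon,j_e),\; \ty{next}_A\bigr)
  \;:\; \ty{Gen} \to \ty{Gen} \]
and let $e_{K+1}$ be the value that $\ty{grow}\,e_K$ reaches in one step.

\paragraph{The constants}
Consider the machine $e_0[A]$, or a machine $\pack(L(A),s,\ty{next}_A)$. Neither
$\out$ nor the continuation that it returns \emph{calls any function stored in
  $s$}. The functions $j$, $t$ and $k$ are only moved around, or placed under a
$\lambda$. The only calls are to the fixed texts displayed above. By
Lemma~\ref{lem:text}, there are absolute bounds $\cout$ and $\ccont$ on their
running times, provided that the values matched on are constructor forms. This
will be the case below. Having fixed these two constants, we let $\cjob$ be
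$\cout + \ccont$ plus a constant large enough to account for the text of the jobs
$j_{k,r,c'}$, $j_e$ and $\lambda\_.\,()$.

\begin{proposition}
  \label{prop:bounded}
  For every $K \in \mathbb{N}$ and every closed type $A$, the term $e_K[A]$
  evaluates in one step to a machine that stores $\varepsilon$ with capacity
  $N_K = 3(2^K-1)$. In particular $N_K \ge 3K$.
\end{proposition}
\begin{proof}
  We proceed by induction on $K$, for all $A$ simultaneously. For $K = 0$, the only
  commands to consider are $\ty{pop}$ and $\ty{skip}$. The machine answers $\none$
  to both and stays the same.

  Assume the claim for $K$ and put $N = N_K$, so that $N_{K+1} = 2N+3$. In what
  follows, machines and views for $B = A \times A$ are always taken with capacity
  $N$. If $u$ is a sequence of pairs, let $\lfloor u \rfloor$ be the sequence of
  their components. For $|w| \le 2N+3$, say that a state \emph{holds} $w$ in the
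  two following cases.
  \begin{description}
  \item[(R)] The state is $\ty{run}(b,j)$, and $j\,() \Downarrow_{\cjob} (a',v)$
    where $v$ stores some sequence of pairs $u$. The result $b^+$ of
    $\ty{refill}\,a'\,b$ satisfies $w = b^+\lfloor u \rfloor$ and $|b^+| \le 3$.
    Moreover $|b^+| \ge 2$ unless $u = \varepsilon$.
  \item[(F)] The state is $\ty{fwd}(b,v)$, where $v$ stores some sequence of pairs
    $u$. We have $w = b\lfloor u \rfloor$ and $|b| \le 4$. Moreover $|b| \ge 1$
    unless $u = \varepsilon$.
  \end{description}
  By the induction hypothesis at type $B$, the initial state
  $\ty{run}(\varepsilon,j_{e_K})$ holds $\varepsilon$. Since storing is a largest
  relation, it suffices to check that the machines $\pack(L(A),s,\ty{next}_A)$
  with $s$ holding $w$, together with their views, satisfy the two clauses of
  Definition~\ref{def:store}. The bounds $\cout$ and $\ccont$ hold by the choice
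  of these constants. It remains to bound the job, and to show that each command
  $c$ with $|c(w)| \le 2N+3$ gets the right answer and leads to a state that holds
  $c(w)$.

  \emph{Case (R).} The job is $j$, which is fast enough by assumption. The buffer
  $b^+$ is either nonempty or equal to $w$. So executing $c$ on it gives the right
  answer, and a buffer $b_1$ with $c(w) = b_1\lfloor u \rfloor$. We have
  $|b_1| \le 4$, and $|b_1| \ge 1$ unless $u = \varepsilon$. Thus
  $\ty{fwd}(b_1,v)$ satisfies (F).

  \emph{Case (F).} Write $v = \pack(R,t,k)$. The job is the very same term $t$. As
  $v$ stores $u$, we have $t\,() \Downarrow_{\cjob} r$ for some $r$, with no
  additional cost. As before, executing $c$ gives the right answer, and a buffer
  $b_1$ with $c(w) = b_1\lfloor u \rfloor$ and $|b_1| \le 5$. Let $(c',b_2)$ be
  the result of $\ty{balance}\,b_1$, and let $a'$ be the answer of $c'$ on $u$.
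  Let $b^+$ be the result of $\ty{refill}\,a'\,b_2$. In every case
  $c(w) = b^+\lfloor c'(u) \rfloor$, and the lengths are as follows.
  \begin{itemize}
  \item If $|b_1| \le 1$, then $c' = \ty{pop}$. Either $u \ne \varepsilon$ and
    $|b^+| \in \{2,3\}$, or $c'(u) = \varepsilon$ and $|b^+| \le 1$.
  \item If $|b_1| \in \{2,3\}$, then $c' = \ty{skip}$ and $b^+ = b_1$.
  \item If $|b_1| \in \{4,5\}$, then $c'$ is a push and $|b^+| \in \{2,3\}$. Hence
    $2\,|c'(u)| = |c(w)| - |b^+| \le 2N+1$.
  \end{itemize}
  So $|c'(u)| \le N$ in all three cases. Since $v$ stores $u$, we get
  $k\,r\,c' \Downarrow_{\ccont} (a',m)$ with $m$ storing $c'(u)$. Then
  $\out[B]\,m \Downarrow_{\cout} v'$ with $v'$ storing $c'(u)$. Therefore
  $j_{k,r,c'}\,() \Downarrow_{\cjob} (a',v')$, and $\ty{run}(b_2,j_{k,r,c'})$
  satisfies (R).
\end{proof}

\begin{remark}
  Number the levels from the outside, starting at~1. If there are enough of them,
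  the job run during the $n$-th tick was created by level $i+1$, where $2^i$ is
  the largest power of two dividing $n$. Schedules of this kind are used in
  real-time simulations of counters by Turing machines~\cite{SV}. Here no part of
  the program computes the schedule or looks for the right level. The job has
  travelled outwards during earlier ticks, crossing one level at a time.
\end{remark}

\subsection{Removing the capacity bound}
\label{sec:rebuild}

A machine cannot extend itself when it is full, since its code would have to
contain a copy of itself. Instead, we keep growing a generator on the side, and
keep copying the data into new machines. This is global rebuilding, organized as
in the queues of Hood and Melville~\cite{HM}.

The recursor will need a bound on the length of the list. For this we keep a lazy
Church numeral, of type $\ty{Clock} = \forall Y.\,((1 \to Y) \to Y) \to Y \to Y$:
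\[ q_0 = \Lambda Y.\,\lambda g\,y.\,y \qquad\qquad
  q_{K+1} = \Lambda Y.\,\lambda g\,y.\; g\,(\lambda\_.\; q_K[Y]\,g\,y). \]
The value $q_{K+1}$ is obtained from $q_K$ in one step. We set
\[ \List(A) = \ty{Gen} \times \ty{Clock} \times \Mach(A)^8 \]
and name the eight machines
\[ \fld{new},\quad \fld{old}_1,\quad \fld{old}_2,\quad \fld{src}_1,\quad
  \fld{src}_2,\quad \fld{rev},\quad \fld{dst},\quad \fld{debt}. \]
The same names denote the sequences that they store, and we write
$\fld{old} = \fld{old}_1\fld{old}_2$ and $\fld{src} = \fld{src}_1\fld{src}_2$.
To \emph{pop $\fld{old}$} is to pop $\fld{old}_1$ and then, if the answer is
$\none$, to pop $\fld{old}_2$; likewise for $\fld{src}$. All pushes and pops are
calls to $\ty{tick}$, and an update means building a new tuple.

\paragraph{The operations}
A \emph{background step} performs the first applicable action below. It finds out
which one applies by attempting the corresponding pops.
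\begin{enumerate}
\item If $\fld{src}$ is nonempty, pop it and push the item on $\fld{rev}$.
\item If $\fld{rev}$ is nonempty, pop it and push the item on $\fld{dst}$.
\item If $\fld{debt}$ is nonempty, pop it and pop $\fld{dst}$.
\item Otherwise, \emph{restart}. Set both $\fld{old}_1$ and $\fld{src}_1$ to
  $\fld{new}$, and both $\fld{old}_2$ and $\fld{src}_2$ to $\fld{dst}$. Then set
  the four other machines to $e[A]$, where $e$ is the stored generator.
\end{enumerate}
The three list operations are as follows.
\begin{itemize}
\item $\ty{nil}[A]$ returns the tuple made of $e_1$, $q_1$ and eight copies of the
  value of $e_1[A]$.
\item $\ty{cons}[A]\,x\,s$ applies $\ty{grow}$ to the generator, increments the
  clock, pushes $x$ on $\fld{new}$, and performs a background step.
\item $\ty{uncons}[A]\,s$ pops $\fld{new}$. If that fails, it pops $\fld{old}$ and
  pushes the item obtained, if any, on $\fld{debt}$. If both pops fail, it returns
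  $\none$. Otherwise it performs a background step, and returns the item together
  with the updated tuple.
\end{itemize}

\paragraph{The invariant}
Define the potential
\[ \Phi = 2\,|\fld{src}| + |\fld{rev}| + |\fld{debt}| + |\fld{old}|. \]
We say that a tuple \emph{represents} $w$ if each of its machines stores a
sequence, with some capacity, and the following conditions hold.
\begin{description}
\item[(I1)] $w = \fld{new}\;\fld{old}$.
\item[(I2)] $\mathrm{reverse}(\fld{rev})\;\fld{src}\;\fld{dst} = y\;\fld{old}$ for
  some sequence $y$ with $|y| = |\fld{debt}|$.
\item[(I3)] The machines $\fld{new}$, $\fld{rev}$, $\fld{dst}$ and $\fld{debt}$
  have a common capacity $N > |\fld{new}| + \Phi$.
\item[(I4)] The generator is $e_K$ and the clock is $q_K$, for some $K > |w|$.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
  The tuple returned by $\ty{nil}[A]$ represents $\varepsilon$, with $N = 3$ and
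  $K = 1$. For the other two operations, we first follow the stored sequences and
  check afterwards that no capacity is exceeded.

  Consider the part of $\ty{cons}$ or $\ty{uncons}$ that precedes the background
  step. By (I1) it finds the right answer, and it establishes (I1) and (I4) for
  the new sequence. It preserves (I2): an item popped from $\fld{old}$ becomes the
  last item of $y$, while $\fld{debt}$ grows by one. It leaves $\Phi$ unchanged and
  adds at most one item to $\fld{new}$. So afterwards $|\fld{new}| + \Phi \le N$.

  Now consider the background step. Actions~1 and~2 do not change the left-hand
  side of (I2); for action~2 this uses $\fld{src} = \varepsilon$. When action~3
  applies, (I2) reads $\fld{dst} = y\;\fld{old}$ with $y$ nonempty, and the action
  removes the first item of $y$. Each of these three actions decreases $\Phi$ by
  one, which restores (I3).

  When action~4 applies, (I2) says that $\fld{dst}$ and $\fld{old}$ are the same
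  sequence. So after the restart, $\fld{old}$ and $\fld{src}$ both equal the
  represented sequence, say of length $n$, and the four other machines are empty.
  Thus (I1) and (I2) hold, and $\Phi = 3n$. By (I4) and
  Proposition~\ref{prop:bounded}, the new machines have capacity
  $N_K \ge 3K > 3n$, which gives (I3).

  Pushes are only made on $\fld{new}$, $\fld{rev}$, $\fld{dst}$ and $\fld{debt}$.
  After each of them we have $|\fld{new}| + \Phi \le N$. We also have
  $|\fld{rev}|, |\fld{debt}| \le \Phi$ by definition, and
  $|\fld{dst}| \le |\fld{debt}| + |\fld{old}| \le \Phi$ by (I2). So no capacity is
  exceeded, and Lemma~\ref{lem:tick} applies to every call to $\ty{tick}$.

  Each operation is a fixed text. It makes a bounded number of calls to
  $\ty{tick}$, and of one-step calls that grow or instantiate the generator or
  increment the clock. By Lemma~\ref{lem:text}, its cost is bounded.
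\end{proof}

\subsection{Recursion and consequences}

We now define a recursor
\[ \ty{rec} : \forall X.\,\forall E.\;\List(X) \to E \to
  (X \to \List(X) \to (1 \to E) \to E) \to E. \]
The recursive call is passed as a thunk, so that pattern matching is a special
case. Given $z$ and $f$, let
\[ \Psi = \lambda h.\,\lambda s.\;\ty{case}\;\ty{uncons}[A]\,s\;\ty{of}\;\;
  \none \mapsto z \;\mid\; \some(x,s') \mapsto f\,x\,s'\,(\lambda\_.\; h\,()\,s'). \]
The term $\ty{rec}[A][E]\,s\,z\,f$ extracts the clock $q$ of $s$ and continues
with $q[\List(A) \to E]\,\Psi\,(\lambda\_.\,z)\,s$. Write
$h_K = \lambda\_.\; q_K[\List(A) \to E]\,\Psi\,(\lambda\_.\,z)$.

\begin{lemma}
  \label{lem:rec}
  Let $s$ represent $w$, and let $t$ be either $\ty{rec}[A][E]\,s\,z\,f$ or
  $h_K\,()\,s$ with $K > |w|$. In a bounded number of steps, $t$ reduces
  \begin{itemize}
  \item to $z$, if $w = \varepsilon$;
  \item to $f\,x\,s'\,(\lambda\_.\; h_{K'}\,()\,s')$, if $w = xw'$, where $s'$
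    represents $w'$ and $K' > |w'|$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Using (I4) in the first case, $t$ reduces in a bounded number of steps to
  $q_K[\List(A) \to E]\,\Psi\,(\lambda\_.\,z)\,s$ for some $K > |w|$. Three more
  steps lead to $\Psi\,h_{K-1}\,s$, and Theorem~\ref{thm:lists} concludes.
\end{proof}

The source language of Corollary~\ref{cor:overhead} adds to System~F a type former
for lists and three term formers $\mathbf{nil}$, $\mathbf{cons}$ and
$\mathbf{rec}$, whose arguments are variables or values. At run time it also has
a value $\langle w \rangle$ for each sequence $w$ of closed values of a common
type. The new evaluation rules are
\begin{gather*}
  \mathbf{nil} \red \langle \varepsilon \rangle \qquad
  \mathbf{cons}(x,\langle w \rangle) \red \langle xw \rangle \qquad
  \mathbf{rec}(\langle \varepsilon \rangle,z,f) \red z \\
  \mathbf{rec}(\langle xw \rangle,z,f) \red
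  f\,x\,\langle w \rangle\,(\lambda\_.\;\mathbf{rec}(\langle w \rangle,z,f)).
\end{gather*}
System~T is obtained by taking lists of units. The translation replaces the four
formers by $\List$, $\ty{nil}$, $\ty{cons}$ and $\ty{rec}$.

\begin{proof}[Proof of Corollary~\ref{cor:overhead}]
  Relate a source term to its translation, with two additional possibilities at
  any position:
  \begin{itemize}
  \item $\langle w \rangle$ is related to any representation of a sequence that is
    related to $w$ item by item;
  \item $\mathbf{rec}(\langle w \rangle,z,f)$ is related to $h_K\,()\,s$, when
    $K > |w|$, $s$ is related to $\langle w \rangle$, and $h_K$ is built from
    closed values related to $z$ and $f$.
  \end{itemize}
  This relation sends values to values and evaluation contexts to evaluation
  contexts. It is stable under substitution of closed types and of related closed
  values. A $\beta$-step of the source is therefore matched by one step of the
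  target. Each of the four new rules is matched by a bounded number of steps, by
  Theorem~\ref{thm:lists} and Lemma~\ref{lem:rec}. In every case the resulting
  terms are again related.
\end{proof}

We can now compare System~F with the setting of Theorem~\ref{thm:finite}. A
\emph{$\lambda$-automaton} consists of a closed type $Q$, an initial value of type
$Q$, and closed terms $\delta_0,\delta_1 : Q \to Q$ and $\ty{accept} : Q \to \Bool$.
It is \emph{real-time} if these three functions run in a bounded number of
call-by-value steps on all reachable states.

\begin{corollary}
  \label{cor:realtime}
  Second-order affine $\lambda$-automata accept only regular languages. Real-time
  $\lambda$-automata in System~F accept every language that a deterministic
  multitape Turing machine accepts in real time, such as
  $\{0^n1^n \mid n \in \mathbb{N}\}$.
\end{corollary}
\begin{proof}
  In the affine case, Theorem~\ref{thm:finite} makes the denotation of $Q$ the
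  state set of an equivalent finite automaton. In System~F, represent each tape by
  two lists and the control state by a finite sum. A move of the Turing machine is
  then a bounded number of list operations.
\end{proof}

\section{Numerals in normal form (proof of Theorem~\ref{thm:numerals})}
\label{sec:numerals}

In this section $\reds$ denotes full $\beta$-reduction.

A Church numeral calls its argument $s$ repeatedly, and the predecessor should
cancel just the first call. We give every call a \emph{tag}, so that the first one
can be recognized. The predecessor will have to enlarge the type of tags. To undo
this, each layer of a numeral asks $s$ which type of tags the next layer should
use, together with conversions in both directions. It also asks for a polymorphic
function, which acts as a \emph{lock}: the next layer is passed to it, and cannot
run until it is instantiated.

\subsection{The encoding}

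Let $I = \forall Z.\,Z \to Z$ and $\ty{id} = \Lambda Z.\,\lambda z.\,z$. With $G$
standing for the type of tags, define
\begin{align*}
  K(G,X) &= \forall Y.\,(Y \to G) \to (G \to Y) \to I \to X \\
  O(G,X) &= G \to K(G,X) \to X \\
  \Num &= \forall X.\,\forall G.\; X \to G \to O(G,X) \to X.
\end{align*}
Given $u : G \to G'$ and $v : G' \to G$, we transport $k : K(G,X)$ and
$s : O(G',X)$ as follows:
\begin{align*}
  k\langle u,v \rangle &= \Lambda Y.\,\lambda i\,p.\;
    k[Y]\,(\lambda y.\,v\,(i\,y))\,(\lambda x.\,p\,(u\,x)) &&: K(G',X) \\
  s\{u,v\} &= \lambda y\,k.\; s\,(u\,y)\,(k\langle u,v \rangle) &&: O(G,X).
\end{align*}
These are abbreviations, as are the constructors
\begin{align*}
  \mathbf{0} &= \Lambda X\,G.\,\lambda z\,g\,s.\; z \\
  \mathbf{S}(x) &= \Lambda X\,G.\,\lambda z\,g\,s.\;
    s\,g\,\bigl(\Lambda Y.\,\lambda i\,p\,a.\;
    a[\Num]\,x\,[X][Y]\,z\,(p\,g)\,(s\{i,p\})\bigr).
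\end{align*}
The term $\mathbf{S}(x)$ is normal. It contains $x$ once, as an argument of the
lock $a$. Hence $\overline{n} = \mathbf{S}(\dots\mathbf{S}(\mathbf{0})\dots)$, with
$n$ occurrences of $\mathbf{S}$, is normal and has size $O(n)$.

For the predecessor we use the tag type
$G^? = \forall Z.\,Z \to (G \to Z) \to Z$. In this section, given $g : G$,
\[ \none = \Lambda Z.\,\lambda a\,b.\,a \qquad
  \some = \lambda y.\,\Lambda Z.\,\lambda a\,b.\,b\,y \qquad
  \get = \lambda x.\; x[G]\,g\,(\lambda y.\,y), \]
so that $\get\,\none \reds g$ and $\get\,(\some\,y) \reds y$. We put
\begin{align*}
  \ty{succ} &= \lambda x.\,\mathbf{S}(x) \\
  \ty{iszero} &= \lambda n.\; n[\Bool][I]\,\ty{true}\;\ty{id}\,
    (\lambda y\,k.\,\ty{false}) \\
  \ty{pred} &= \lambda n.\,\Lambda X\,G.\,\lambda z\,g\,s.\;
    n[X][G^?]\,z\,\none\,s^\sharp, \qquad\text{where} \\
  s^\sharp &= \lambda x.\; x[K(G^?,X) \to X]\,
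    (\lambda k.\; k[G]\,\some\,\get\,\ty{id})\,
    (\lambda y\,k.\; s\,y\,(k\langle \get,\some \rangle)).
\end{align*}

\subsection{Correctness}

\begin{lemma}
  \label{lem:pred}
  We have $\ty{pred}\,\mathbf{S}(\mathbf{0}) \reds \mathbf{0}$ and, for a variable
  $x$, $\ty{pred}\,\mathbf{S}(\mathbf{S}(x)) \reds \mathbf{S}(x)$.
\end{lemma}
\begin{proof}
  Write
  \begin{gather*}
    k^\eta = \Lambda Y.\,\lambda i\,p.\;
    k[Y]\,(\lambda y.\,i\,y)\,(\lambda x.\,p\,x) \qquad
    s^\eta = \lambda y\,k.\; s\,y\,k^\eta \\
    \mathbf{E}(x) = \Lambda X\,G.\,\lambda z\,g\,s.\; x[X][G]\,z\,g\,s^\eta.
  \end{gather*}
  From $\get\,(\some\,y) \reds y$ we obtain
  $k\langle \some,\get \rangle\langle \get,\some \rangle \reds k^\eta$. Therefore
  \[ s^\sharp\{\some,\get\} \;\reds\;
    \lambda y\,k.\; s\,y\,(k\langle \some,\get \rangle\langle \get,\some \rangle)
    \;\reds\; s^\eta. \]
  In $\ty{pred}\,\mathbf{S}(x)$, the first call to $s^\sharp$ has the tag $\none$.
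  So it instantiates $Y$, $i$, $p$, $a$ with $G$, $\some$, $\get$, $\ty{id}$:
  \[ \ty{pred}\,\mathbf{S}(x) \;\reds\;
    \Lambda X\,G.\,\lambda z\,g\,s.\;
    x[X][G]\,z\,(\get\,\none)\,(s^\sharp\{\some,\get\})
    \;\reds\; \mathbf{E}(x). \]
  Clearly $\mathbf{E}(\mathbf{0}) \reds \mathbf{0}$, so it remains to show that
  $\mathbf{E}(\mathbf{S}(x)) \reds \mathbf{S}(x)$.

  Suppose that $\kappa = \Lambda Y.\,\lambda i\,p.\,t$ and that every occurrence
  of $i$ and $p$ in $t$ is applied to an argument. Then
  $\kappa^\eta \reds \kappa$. This applies to every term of the form
  $k\langle u,v \rangle$, so $s^\eta\{i,p\} \reds s\{i,p\}$. It also applies to
  the second argument $\kappa$ of $s$ in $\mathbf{S}(x)$. Hence
  \[ \mathbf{E}(\mathbf{S}(x)) \;\reds\;
    \Lambda X\,G.\,\lambda z\,g\,s.\; s^\eta\,g\,\kappa \;\reds\;
    \Lambda X\,G.\,\lambda z\,g\,s.\; s\,g\,\kappa^\eta \;\reds\;
    \mathbf{S}(x). \qedhere \]
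\end{proof}

The results of $\ty{succ}$ and $\ty{iszero}$ are immediate. For the conversion to
Church numerals, let $f : X \to X$ and $\iota = \lambda y.\,y : I \to I$, and put
$f^\flat = \lambda y\,k.\; f\,(k[I]\,\iota\,\iota\,\ty{id})$. We have
$f^\flat\{\iota,\iota\} \reds f^\flat$, and therefore
\[ \mathbf{S}(x)[X][I]\,z\,\ty{id}\,f^\flat \;\reds\;
  f\,(x[X][I]\,z\,\ty{id}\,f^\flat). \]
So $\lambda n.\,\Lambda X.\,\lambda f\,z.\; n[X][I]\,z\,\ty{id}\,f^\flat$ maps
$\overline{n}$ to the Church numeral for $n$.

\subsection{The bound for all reduction sequences}

We must exclude that some strategy opens the second lock and starts computing on
the rest of the numeral, even in a subterm that is later discarded. A linear typing
does this.

\begin{lemma}
  \label{lem:locked}
  Let $t$ be $\ty{pred}\,\mathbf{S}(\mathbf{S}(x))$ or
  $\ty{iszero}\,\mathbf{S}(x)$, where $x$ is a variable. In no reduct of $t$ is
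  $x$ applied to a term or to a type.
\end{lemma}
\begin{proof}
  Consider first the predecessor. Refine System~F with a second arrow $\multimap$
  and a second context of \emph{linear} variables, in the usual way (see
  e.g.~\cite{CP}):
  \begin{itemize}
  \item a function of type $A \multimap B$ binds a linear variable, and applying
    it splits the linear context between the function and its argument;
  \item the argument of a function of type $A \to B$ has no free linear variables;
  \item linear variables cannot be discarded.
  \end{itemize}
  Substitution for either kind of variable preserves typing, hence so does
  $\beta$-reduction. A linear variable occurs exactly once in a typed term.

  Change the definitions to $I = \forall Z.\,Z \multimap Z$ and
  $O(G,X) = G \to K(G,X) \multimap X$. Instantiate the tag in $s^\sharp$ at
  $K(G^?,X) \multimap X$, and give $\ty{pred}$ the type $\Num \multimap \Num$. All
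  the variables named $k$ are then linear. The argument of $\mathbf{S}$ is passed
  to the linear function $a[\Num]$, inside the linear argument of $s\,g$. So $t$
  is typable with $x$ as a linear variable, and every reduct of $t$ contains
  exactly one occurrence of $x$. If this occurrence were applied in some reduct,
  it would stay applied in all further reducts. But it is not applied in the
  normal form $\mathbf{S}(x)$.

  In the case of $\ty{iszero}$, the abstraction
  $\Lambda Y.\,\lambda i\,p\,a.\,(\dots)$ that contains $x$ is never applied. It
  remains an argument of $s$, or of the constant function substituted for $s$,
  until it is erased. So the lock $a$ is never instantiated, and $x$ remains its
  argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numerals}]
  The normal forms were computed above. The term $\ty{succ}\,\overline{n}$ has one
  redex, and its contractum is normal.

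  Let $t$ be one of the two terms of Lemma~\ref{lem:locked}. By that lemma,
  substituting the closed normal term $\overline{m}$ for $x$ creates no redex in
  any reduct of $t$. So the reduction sequences of $t\{x := \overline{m}\}$ are
  exactly the instances of those of $t$. The latter have bounded length, by strong
  normalization and König's lemma. This covers $\ty{pred}\,\overline{m+2}$ and
  $\ty{iszero}\,\overline{m+1}$ for all $m$. The same bound, enlarged if
  necessary, covers the two remaining terms $\ty{pred}\,\overline{1}$ and
  $\ty{iszero}\,\overline{0}$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

In an affine setting, type fixpoints separate finite from infinite data. In
System~F, as far as numbers, strings and lists are concerned, they improve the
running time by at most a constant factor. The slow predecessor is thus a property
of Church's encoding and not of the type system. We made no attempt to reduce the
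constants, which are large.

\paragraph{The role of duplication}

The machines of \S\ref{sec:level} use their states, jobs and continuations only
once. The destructor $\out$, however, both calls the transition function and
stores it again. Theorem~\ref{thm:finite} shows that some such duplication is
unavoidable. The construction is also impredicative, since the state type $L(A)$
hidden in a machine itself contains a type of machines.

\paragraph{Open questions}

Our two encodings have complementary limitations. The lists of
Section~\ref{sec:lists} remember their history, so their representations are not
unique. The numerals of Section~\ref{sec:numerals} are unique, but their
predecessor must reduce under $\lambda$-abstractions. We do not know whether
uniqueness can be combined with constant-time weak evaluation.

Nor do we know whether Theorem~\ref{thm:lists} extends to binary trees. Recursive
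slow-down works for a stack because the items needed next can be fetched in
advance. In a tree they depend on choices that have not been made yet. A negative
answer would identify branching data as the place where type fixpoints do speed up
System~F.

\end{document}
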